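\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[A short proof of double recurrence along fractional powers]{A short proof of the pointwise ergodic theorem for bilinear averages along $(\lfloor n^c\rfloor,-\lfloor n^c\rfloor)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalakis showed that Bourgain's double recurrence theorem persists, with the same limit, along $(\lfloor h(n)\rfloor,-\lfloor h(n)\rfloor)$ when $h$ is $c$-regularly varying and $c\in[1,23/22)$. We give a short proof, which works for all $c\in[1,4/3)$. By positivity only an upper bound is needed, so the orbit may be replaced by a smooth majorant. Besides Bourgain's theorem, we use only Poisson summation, the spectral theorem and van der Corput's second derivative test.
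\end{abstract}
\maketitle

\section{Introduction}
Throughout, $T$ is an invertible measure-preserving transformation of a probability space $(X,\mathcal B,\mu)$. Bourgain's double recurrence theorem \cite{Bou} states that for all $f,g\in L^\infty_\mu(X)$ the limit
\begin{equation}\label{bourgain}
L(f,g)(x)\coloneqq\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^nx)g(T^{-n}x)
\end{equation}
exists for $\mu$-a.e. $x\in X$. Analogues for polynomial iterates of distinct degrees were obtained in \cite{KMT} and \cite{KMPWW}. Those methods do not apply to a modulation invariant pair such as $(n^2,-n^2)$.

Sparse pairs of the latter kind were treated in a random model by Frantzikinakis, Lesigne and Wierdl \cite{FLW}. The first deterministic result is due to Daskalakis \cite{Das}, who proved the following for $c<23/22$.

\begin{theorem}\label{powers}
If $c\in(1,4/3)$ and $f,g\in L^\infty_\mu(X)$, then
\[
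\lim_{N\to\infty}\frac1N\sum_{n=1}^Nf(T^{\lfloor n^c\rfloor}x)g(T^{-\lfloor n^c\rfloor}x)=L(f,g)(x)\quad\text{for $\mu$-a.e. $x\in X$.}
\]
\end{theorem}

Fornal and Krause \cite[Proposition~1.5]{FK} later proved convergence for $c<7/6$, allowing also weights with slowly growing $U^3$-norms. Xiao \cite{Xiao} reached $c<2$, even along $(\lfloor\alpha n^c\rfloor,\lfloor\beta n^c\rfloor)$, by a longer argument involving suspension flows, stationary phase and higher derivative tests. We do not recover that range. Polynomials of distinct degrees in $\lfloor n^c\rfloor$ were studied by Mousavi \cite{Mou}.

These later results are stated for pure powers. The main theorem of \cite{Das} concerns the following wider class, which goes back to Mirek \cite{Mir1,Mir2} and contains, for instance, $s^c\log s$ for every $c\in[1,2)$.

\begin{definition}\label{class}
Let $c\in[1,2)$. A function $h\colon[s_0,\infty)\to[1,\infty)$, where $s_0\ge1$, is \emph{$c$-regularly varying}, written $h\in\mathcal R_c$, if $h'>0$, $h''>0$ and
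\[
h(s)=Cs^c\exp\Big(\int_{s_0}^s\frac{\vartheta(t)}t\,dt\Big)
\]
for some $C>0$ and some real $\vartheta\in\mathcal C^3$ with $s^i\vartheta^{(i)}(s)\to0$ as $s\to\infty$ for $0\le i\le3$. When $c=1$ it is also required that $\vartheta$ be positive and decreasing, that $1/\vartheta(s)\lesssim_\varepsilon s^\varepsilon$ for every $\varepsilon>0$, that $s/h(s)\to0$, and that $s^i\vartheta^{(i)}(s)/\vartheta(s)\to0$ for $1\le i\le3$.
\end{definition}

For $h\in\mathcal R_c$ we write
\[
B_N(f,g)(x)\coloneqq\frac1N\sum_{s_0\le n\le N}f(T^{\lfloor h(n)\rfloor}x)g(T^{-\lfloor h(n)\rfloor}x).
\]
The finitely many omitted terms, however they are defined, do not affect the limit.

\begin{theorem}\label{main}
If $c\in[1,4/3)$, $h\in\mathcal R_c$ and $f,g\in L^\infty_\mu(X)$, then
\[
\lim_{N\to\infty}B_N(f,g)(x)=L(f,g)(x)\quad\text{for $\mu$-a.e. $x\in X$.}
\]
\end{theorem}

For $c\in[1,23/22)$ this is \cite[Theorem~1.7]{Das}, and the choice $h(s)=s^c$ gives Theorem~\ref{powers}. Our aim is a simple proof; the wider range comes at no extra cost.

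\subsection{Strategy}
Let $\varphi$ be the inverse function of $h$. It is enough to show that $\limsup B_N(f,g)\le L(f,g)$ when $0\le f,g\le1$, since the lower bound then follows by passing to $1-f$ and $1-g$. We may therefore enlarge the orbit. If $m=\lfloor h(n)\rfloor$ lies in a block $[P,\lambda P)$, then $0\le n-\varphi(m)\le\varphi'(P)$. In Section~\ref{reduction} we majorize this condition by a bump function and apply Poisson summation. The zero frequency gives an unweighted sum, which \eqref{bourgain} evaluates, and which is of order $P\varphi'(P)=P^{1/c+o(1)}$. In Section~\ref{bounds} we estimate the other frequencies one at a time and find that together they contribute at most $P^{3/4+o(1)}$ in $L^2$. Section~\ref{conclusion} compares the two exponents.

The proof in \cite{Das} starts instead from an exact formula for the indicator of the orbit in terms of the sawtooth function. Three parts of that proof become unnecessary here.
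\begin{itemize}
\item The majorant has an absolutely convergent Fourier series. There is thus no truncation parameter and no separate estimate for a tail.
\item Its Fourier coefficients are constant on each block. This removes all summation by parts, as well as Toeplitz's theorem.
\item The frequencies are separated before any differencing, so phases of the form $k_1\varphi(m)-k_2\varphi(m+r)$ with $k_1\ne k_2$ never occur. Expanding a single square replaces the $U^3$ estimate, the $U^2$ inverse theorem, the two-frequency exponential sum bound imported from \cite{Mir2}, and the transference to the integers.
\end{itemize}

The individual tools are known. The comparison with Bourgain's averages through a power saving at lacunary scales is the scheme of \cite{FLW} and \cite{Das}. Differencing followed by the spectral theorem, as in \eqref{differencing} below, is familiar from the random setting \cite{FLW}. It appears for flows in \cite[Proposition~3.2]{Xiao}, and Poisson summation is used in that paper as well. Majorizing the indicator of an interval is a classical device in the theory of uniform distribution, see \cite[Chapter~1]{Mon}. What we add is the one-sided, block-by-block arrangement, in which these tools suffice.

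\subsection{Notation}
We put $e(t)=e^{2\pi it}$, $\widehat\psi(\xi)=\int_{\mathbb R}\psi(t)e(-t\xi)\,dt$ and $T^mf=f\circ T^m$. The norm of $L^2_\mu(X)$ is $\|\cdot\|_2$. The letters $j,k,m,n,r$ denote integers. The constant implied by $\lesssim$ depends only on the subscripts shown. A relation $F(y)=y^{a+o(1)}$ means that $F$ is eventually positive and $\log F(y)/\log y\to a$ as $y\to\infty$.

\section{Main reduction}\label{reduction}
Fix $c\in[1,4/3)$ and $h\in\mathcal R_c$. The inverse $\varphi$ of $h$ is increasing, concave and of class $\mathcal C^3$. In this section and the next, $f,g\colon X\to[0,1]$ are measurable and
\[
a_m\coloneqq T^mf\cdot T^{-m}g.
\]
Fix also $\lambda\in(1,2]$ and $\psi\in\mathcal C_c^\infty(\mathbb R)$ with $\psi\ge1_{[0,1]}$ and $\widehat\psi(0)=\int\psi\le\lambda$. For all $j$ with $\lambda^{j-1}>h(s_0)$ let
\[
P_j\coloneqq\lambda^j,\qquad I_j\coloneqq[P_j,P_{j+1}),\qquad\rho_j\coloneqq\varphi'(P_j),
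\]
and define the error term
\begin{equation}\label{error}
E_j\coloneqq\rho_j\sum_{k\ne0}\widehat\psi(k\rho_j)\sum_{m\in I_j}e(-k\varphi(m))\,a_m.
\end{equation}
The series converges absolutely, because $\widehat\psi$ decays rapidly.

\begin{proposition}\label{upper}
Suppose that $x\in X$ is such that $L=L(f,g)(x)$ exists and $E_j(x)=o(\rho_jP_j)$ as $j\to\infty$. Then
\[
\limsup_{N\to\infty}B_N(f,g)(x)\le\lambda^2L.
\]
\end{proposition}

\begin{proof}
Let $m\in I_j$. If $\lfloor h(n)\rfloor=m$, then $0\le n-\varphi(m)<\varphi(m+1)-\varphi(m)\le\rho_j$ by concavity. Hence, by Poisson summation,
\[
\#\{n:\lfloor h(n)\rfloor=m\}\le\sum_{n\in\mathbb Z}\psi\Big(\frac{n-\varphi(m)}{\rho_j}\Big)=\rho_j\sum_{k\in\mathbb Z}\widehat\psi(k\rho_j)e(-k\varphi(m)).
\]
Multiplying by $a_m(x)\ge0$, summing over $m\in I_j$ and separating the term $k=0$, we get
\[
S_j\coloneqq\sum_{n:\,\lfloor h(n)\rfloor\in I_j}a_{\lfloor h(n)\rfloor}(x)\le\lambda\rho_j\sum_{m\in I_j}a_m(x)+|E_j(x)|.
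\]
By the definition of $L$,
\[
\sum_{m\in I_j}a_m(x)=L(P_{j+1}-P_j)+o(P_j)=\lambda L(P_j-P_{j-1})+o(P_j).
\]
Let $\delta>0$. Since $P_j-P_{j-1}=(1-\lambda^{-1})P_j$, there is $j_0$ such that for all $j\ge j_0$
\[
S_j\le(\lambda^2L+\delta)\,\rho_j(P_j-P_{j-1})\le(\lambda^2L+\delta)\big(\varphi(P_j)-\varphi(P_{j-1})\big),
\]
where the second inequality is concavity again. For large $N$ choose $J$ with $P_J\le h(N)<P_{J+1}$, so that $\varphi(P_J)\le N$. Let $n_0$ be the number of $n$ with $\lfloor h(n)\rfloor<P_{j_0}$. The bounds for $S_j$ telescope, and
\[
NB_N(f,g)(x)\le n_0+\sum_{j=j_0}^JS_j\le n_0+(\lambda^2L+\delta)\varphi(P_J)\le n_0+(\lambda^2L+\delta)N.
\]
Divide by $N$, and let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Exponential sum bounds}\label{bounds}
The hypothesis on $E_j$ will be verified by means of the next estimate.

\begin{proposition}\label{saving}
For every $\varepsilon>0$ and all sufficiently large $j$ we have $\|E_j\|_2\lesssim_\psi P_j^{3/4+\varepsilon}$.
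\end{proposition}

We need two lemmas. The first is a calculus exercise. Apart from the monotonicity and convexity of $h$, it is all that we use from Definition~\ref{class}.

\begin{lemma}\label{derivatives}
We have $\varphi'(y)=y^{1/c-1+o(1)}$ and $\varphi'''(y)=y^{1/c-3+o(1)}$.
\end{lemma}

\begin{proof}
Write $y=h(s)$ and $u=c+\vartheta(s)$. Since $\vartheta\to0$, we have $u\to c$ and $s=y^{1/c+o(1)}$. Moreover,
\[
u-1=s^{o(1)},\qquad su'=o(u-1),\qquad s^2u''=o(u-1).
\]
For $c>1$ this holds because $u-1\to c-1>0$. For $c=1$ it follows from the additional conditions on $\vartheta=u-1$. Differentiating $h'=uh/s$ twice gives
\begin{align*}
s^2h''/h&=u(u-1)+su'=(c+o(1))(u-1),\\
s^3h'''/h&=u(u-1)(u-2)+(3u-2)su'+s^2u''=(c(c-2)+o(1))(u-1).
\end{align*}
Therefore
\[
\varphi'(y)=\frac1{h'}=\frac s{uy},\qquad
\varphi'''(y)=\frac{3(h'')^2-h'h'''}{(h')^5}=\Big(\frac{2c-1}{c^3}+o(1)\Big)\frac{(u-1)s}{y^3},
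\]
and both claims follow.
\end{proof}

The second lemma rests on van der Corput's second derivative test \cite[Theorem~2.2]{GK}, which reads as follows. Let $P,D\ge1$ and $\Lambda>0$. If $F$ is a real $\mathcal C^2$ function with $\Lambda\le|F''|\le D\Lambda$ on an interval $K$ of length at most $P$, then
\begin{equation}\label{vdc}
\Big|\sum_{m\in K}e(F(m))\Big|\lesssim DP\Lambda^{1/2}+\Lambda^{-1/2}.
\end{equation}

\begin{lemma}\label{bilinear}
Let $P,A\ge1$ and $t>0$, and let $\phi$ be a real $\mathcal C^3$ function with $t/A\le P^2|\phi'''|\le At$ on $[P,2P]$. Then for every interval $I\subseteq[P,2P]$,
\[
\Big\|\sum_{m\in I}e(\phi(m))\,a_m\Big\|_2\lesssim AP^{3/4}\big(t^{1/4}+t^{-1/4}\big).
\]
\end{lemma}

\begin{proof}
Put $f_r=f\cdot T^rf$ and $g_r=g\cdot T^{-r}g$; these functions take values in $[0,1]$. As $T$ preserves $\mu$,
\[
\int_Xa_{m+r}\,a_m\,d\mu=\int_XT^mf_r\cdot T^{-m}g_r\,d\mu=\langle T^{2m}f_r,g_r\rangle.
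\]
By the spectral theorem for the unitary operator $T^2$, a finite sum $\sum_mb_mT^{2m}$ has operator norm at most $\sup_{\xi\in\mathbb R}|\sum_mb_me(m\xi)|$. Expanding the square, we thus obtain
\begin{equation}\label{differencing}
\Big\|\sum_{m\in I}e(\phi(m))\,a_m\Big\|_2^2\le2P+2\sum_{1\le r\le P}\,\sup_{\xi\in\mathbb R}\Big|\sum_{m\in I\cap(I-r)}e\big(\phi(m+r)-\phi(m)+m\xi\big)\Big|,
\end{equation}
where $2P$ bounds the diagonal terms. By the mean value theorem, the second derivative of the phase on the right is $r$ times a value of $\phi'''$ on $[P,2P]$. So \eqref{vdc} applies with $\Lambda=rt/(AP^2)$ and $D=A^2$, and the right-hand side of \eqref{differencing} is
\[
\lesssim P+A^2\sum_{1\le r\le P}\big((rt)^{1/2}+P(rt)^{-1/2}\big)\lesssim A^2P^{3/2}\big(t^{1/2}+t^{-1/2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{saving}]
By Lemma~\ref{derivatives}, for all large $j$ we have
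\[
P_j^{-\varepsilon}\rho_j\le P_j^2\varphi'''(y)\le P_j^{\varepsilon}\rho_j\qquad\text{for all }y\in[P_j,2P_j].
\]
For such $j$ and every $k\ne0$, Lemma~\ref{bilinear} applies to the inner sum in \eqref{error} with $\phi=-k\varphi$, $t=|k|\rho_j$ and $A=P_j^\varepsilon$. The rapid decay of $\widehat\psi$ gives
\[
|\widehat\psi(\pm t)|\big(t^{1/4}+t^{-1/4}\big)\lesssim_\psi w(t)\coloneqq t^{-1/4}(1+t)^{-1}\qquad(t>0).
\]
Since $w$ is decreasing and integrable on $(0,\infty)$, the triangle inequality yields
\[
\|E_j\|_2\lesssim_\psi P_j^{3/4+\varepsilon}\sum_{k\ge1}\rho_j\,w(k\rho_j)\le P_j^{3/4+\varepsilon}\int_0^\infty w(t)\,dt\lesssim P_j^{3/4+\varepsilon}.\qedhere
\]
\end{proof}

\section{Concluding the proof of Theorem~\ref{main}}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Every function in $L^\infty_\mu(X)$ agrees almost everywhere with a linear combination of measurable functions with values in $[0,1]$. Changing $f$ or $g$ on a null set changes the averages only on a null set. By bilinearity we may therefore assume that $f,g\colon X\to[0,1]$.

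Lemma~\ref{derivatives} gives $\rho_jP_j=P_j^{1/c+o(1)}$. Since $c<4/3$, we may apply Proposition~\ref{saving} with $0<\varepsilon<1/c-3/4$, and we see that $\|E_j\|_2/(\rho_jP_j)$ decays geometrically in $j$. Hence $\sum_j|E_j|^2/(\rho_jP_j)^2$ is integrable, and so $E_j(x)=o(\rho_jP_j)$ for $\mu$-a.e. $x$. Together with \eqref{bourgain}, this shows that Proposition~\ref{upper} applies almost everywhere. Letting $\lambda\to1$ along a sequence, we conclude that
\begin{equation}\label{onesided}
\limsup_{N\to\infty}B_N(f,g)\le L(f,g)\quad\text{$\mu$-a.e., for all measurable }f,g\colon X\to[0,1].
\end{equation}

For the lower bound, note that
\[
B_N(f,g)+B_N(f,1-g)+B_N(1-f,1)=B_N(1,1)\longrightarrow1.
\]
Applying \eqref{onesided} to the pairs $(f,1-g)$ and $(1-f,1)$, we obtain
\[
\liminf_{N\to\infty}B_N(f,g)\ge1-L(f,1-g)-L(1-f,1)=L(f,g)\quad\text{$\mu$-a.e.}
\]
This and \eqref{onesided} prove the theorem.
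\end{proof}

\end{document}
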